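\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\numberwithin{equation}{section}

\begin{document}

\title[Lifting decompositions of tables]{Lifting decompositions of local cohomology tables and Betti tables}
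\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring over $\QQ$ in sufficiently many variables. We prove that no algorithm decides whether the decomposition of the local cohomology table of a graded module $M$ into two extremal tables is induced by an exact sequence on some direct power of $M$. The same holds for the Boij-S\"oderberg decomposition of a Betti table. For a very general complex module with such a table, no power has an exact sequence inducing a nontrivial decomposition. On the other hand, every decomposition of a local cohomology table is realized by deformations after a free summand is added.
\end{abstract}

\maketitle

\section{Introduction}
Let $R=k[x_1,\ldots,x_n]$ be a polynomial ring with the standard grading, and let $M$ be a finitely generated graded $R$-module. By the work of Eisenbud and Schreyer \cite{ES} and of Boij and S\"oderberg \cite{BS}, the Betti table $\beta^\bullet(M)$ is uniquely a positive rational combination of pure tables whose degree sequences form a chain. Decompositions of the local cohomology table $H^\bullet(M)$ were found by De Stefani and Smirnov in dimension at most $2$ \cite{DS}, by Caviglia and De Stefani for modules of large $E$-depth \cite{CD}, and by Meng for sequentially almost Cohen-Macaulay modules \cite{Meng}.

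These theorems are identities between tables of numbers, and one would like to know when they reflect the structure of the module. Eisenbud, Erman and Schreyer asked when the decomposition of a Betti table comes from a filtration \cite[Question 1.2]{EES}. Erman and Sam put the lifting question, for modules and for vector bundles, first in their list of problems \cite[Section 2]{ErS}. Meng studied it for local cohomology tables and gave two sufficient conditions in dimension $3$ \cite[Section 6]{Meng}. For Betti tables, Eisenbud, Erman and Schreyer proved the following sufficient condition.

\begin{theorem}[\cite{EES}]
Let $n\geq2$, and let $M$ have finite length and Boij-S\"oderberg decomposition $\sum_tc_t\pi_{d^t}$. Suppose that any two consecutive degree sequences $d<e$ in it satisfy $d_2\leq e_1$ and $d_i\leq e_2+i-1$ for $i>2$. Then $M$ has a filtration whose factors have Betti tables $c_t\pi_{d^t}$.
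\end{theorem}

In general the summands are not integral, so one has to replace $M$ by a direct power $M^r$. We say that a decomposition $\gamma'+\gamma''$ of a table of $M$ \emph{lifts to $M^r$} if there is an exact sequence
$$0\to M'\to M^r\to M''\to0$$
in which $M'$ has table $r\gamma'$ and $M''$ has table $r\gamma''$. Sam and Weyman observed that the Boij-S\"oderberg decomposition of $k[x,y]/(x,y^2)$ lifts to no power; see \cite[Section 2]{ErS}. So the problem is to find a criterion. Our main result is that no effective criterion exists, even for two summands on two fixed extremal rays.

\begin{headthm}[Theorem \ref{main}]\label{A}
Let $k=\QQ$ and fix $n\geq10^4$. In each of the following cases, no algorithm decides whether $\gamma'+\gamma''$ lifts to $M^r$ for some $r\geq1$.
\begin{enumerate}
\item $M$ has projective dimension $1$, and $H^\bullet(M)=\gamma'+\gamma''$, where $\gamma'$ and $\gamma''$ lie on two fixed extremal rays of the cone of local cohomology tables.
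\item $\fm^2M=0$, and $\beta^\bullet(M)=\gamma'+\gamma''$ is the Boij-S\"oderberg decomposition, with two fixed degree sequences.
\end{enumerate}
This remains true if the two summands may be lifted in either order.
\end{headthm}

The modules in (1) are almost Cohen-Macaulay, so they belong to the class whose cone is described in \cite{Meng}. The proof also shows how lifting fails for general modules.

\begin{headthm}[Theorem \ref{generic}]\label{B}
Let $k=\CC$ and $n\geq10^4$. In either case of Theorem \ref{A}, let $\gamma',\gamma''$ be tables of nonzero modules on the two rays, and let $s\geq1000$ be an integer. If $M$ is a very general module with table $s(\gamma'+\gamma'')$, then every exact sequence $0\to M'\to M^r\to M''\to0$ on which the tables add up is split, and $M',M''$ are powers of $M$.
\end{headthm}

If the summands are not required to be extremal, two variables are enough. The next result applies in particular in dimension $3$.

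\begin{headthm}[Theorem \ref{small}]\label{C}
Let $k=\QQ$ and fix $n\geq2$. No algorithm decides, given three submodules $M,N',N''$ of finite colength in free modules with $H^\bullet(M)=H^\bullet(N')+H^\bullet(N'')$, whether this decomposition lifts to some $M^r$.
\end{headthm}

The obstructions disappear when we allow deformations and a free summand. This last result is much more elementary than Theorem \ref{A}.

\begin{headthm}[Theorem \ref{deform}]\label{D}
Let $k$ and $n$ be arbitrary. If $H^\bullet(M)=H^\bullet(N)$, then for some free module $F$, the modules $M\oplus F$ and $N\oplus F$ are joined by a chain of flat deformations with constant local cohomology table.
\end{headthm}

In particular, any identity $rH^\bullet(M)=\sum_iH^\bullet(N_i)$ is realized by such a chain from $M^r\oplus F$ to $\bigoplus_iN_i\oplus F$.

The main difficulty in Theorem \ref{A} is to control the submodules of all powers of $M$ at once. We build $M$ from a tensor product $S\otimes A$, where $S$ has a spectral gap and the vector space $A$ encodes a finitely presented group. The gap forces every submodule that induces a decomposition of the table of $M^r$ to come from a subspace of $A^r$. A suitable subspace exists exactly when the group has a nontrivial finite quotient, which is undecidable by a theorem of Bridson and Wilton \cite{BW}.

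Two of the ingredients adapt known ideas. Deducing the expansion of subspaces from a spectral gap, by passing to orthogonal projections, is due to Lubotzky and Zelmanov \cite{LZ}; see \cite{Re2} for the connection with Kronecker modules. Our encoding of equations is a matrix version of Reineke's realization of projective varieties as quiver Grassmannians \cite{Re1}.

We have not optimized the bound $10^4$, and we do not know whether Theorems \ref{A} and \ref{B} hold for $n=3$ or in positive characteristic. Theorem \ref{A} concerns filtrations with one factor for each summand; see Remark \ref{scope}. We do not determine the cone of local cohomology tables itself.

\subsection*{Outline}
Section \ref{notations} fixes the notations. Section \ref{dictionary} translates both lifting problems into one problem about Kronecker modules. Section \ref{expansion} proves the rigidity of submodules and Theorem \ref{B}. Section \ref{undecidability} proves Theorems \ref{A} and \ref{C}, and Section \ref{deformations} proves Theorem \ref{D}.

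\section{Notations}\label{notations}
\begin{setup}
We write $R=k[x_1,\ldots,x_n]$ and $\fm=(x_1,\ldots,x_n)$. Modules are finitely generated and graded, and maps have degree $0$. The entries of $H^\bullet(M)$ are the numbers $\dim_kH^i_\fm(M)_j$, and those of $\beta^\bullet(M)$ are the numbers $\dim_k\Tor_i^R(M,k)_j$.
\end{setup}

By local duality, $H^\bullet(M)$ carries the same information as the Hilbert functions of the modules $\Ext^i_R(M,R)$. Following \cite{Meng}, an exact sequence $0\to M'\to M\to M''\to0$ \emph{induces a decomposition} if the table of $M$ is the sum of the tables of $M'$ and $M''$. Equivalently, all connecting maps vanish.

A \emph{Kronecker module} $X$ is a pair of finite dimensional vector spaces $X_0,X_1$ with $n$ linear maps $x_1,\ldots,x_n:X_0\to X_1$. Its \emph{dimension vector} is $(\dim X_0,\dim X_1)$. Its dual $X^\vee$ has $X^\vee_0=X_1^*$ and $X^\vee_1=X_0^*$, with the transposed maps. Every subspace of $X_1$ is a submodule. For a vector space $A$, the module $X\otimes A$ has the maps $x_i\otimes1$.

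\section{Two adjacent extremal rays}\label{dictionary}
We treat local cohomology tables and Betti tables together.

\begin{setup}\label{cases}
Let $n\geq10^4$, and fix one of the following cases.
\begin{enumerate}
\item[(H)] The table of a module is $H^\bullet$. Put $Y_t=(R_t)^*$ and $d=1000n$. For a Kronecker module $X$, let $M(X)$ be the cokernel of the matrix of linear forms $X_0\otimes R(-1)\to X_1\otimes R$ defined by $X$.
\item[(B)] The table of a module is $\beta^\bullet$. Put $Y_t=\bigwedge^tk^n$ and $d=\lfloor(n-1)/2\rfloor$. Let $M(X)$ be the $R$-module $X_0\oplus X_1$, in degrees $0$ and $1$.
\end{enumerate}
In both cases there are $n$ contraction maps $\partial_i:Y_t\to Y_{t-1}$. Define
$$\tau_t(X)=\sum_i\partial_i\otimes x_i:Y_t\otimes X_0\to Y_{t-1}\otimes X_1.$$
Put $u=\dim Y_d/\dim Y_{d-1}$ and $q=\dim Y_{d+1}/\dim Y_d$.
\end{setup}

The ratio $\dim Y_t/\dim Y_{t-1}$ equals $(t+n-1)/t$ in case (H) and $(n-t+1)/t$ in case (B). Hence
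\begin{equation}\label{window}
1\leq q<u\leq1.001.
\end{equation}

\begin{definition}
We call $X$ \emph{$t$-pure} if $\tau_t(X)$ is bijective. We call $X$ \emph{natural} if $\tau_d(X)$ is surjective and $\tau_{d+1}(X)$ is injective.
\end{definition}

These conditions are Zariski open, and they are preserved by extensions of modules and of the field. Surjectivity of $\tau_t$ passes to quotients, and injectivity passes to submodules. In particular, if $X$ is natural, then every quotient $Q$ and every submodule $U$ of $X$ satisfy
\begin{equation}\label{slopes}
\dim Q_1\leq u\dim Q_0,\qquad \dim U_1\geq q\dim U_0.
\end{equation}

\begin{proposition}\label{translate}
The following hold in both cases.
\begin{enumerate}
\item The table of $M(X)$, for $X$ natural, is a linear function of the dimension vector of $X$.
\item For $t=d,d+1$, nonzero $t$-pure modules $X$ exist over $\QQ$. They are natural, and the tables of the corresponding $M(X)$ lie on one extremal ray $\rho_t$. The rays $\rho_d$ and $\rho_{d+1}$ are distinct.
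\item Let $X$ be natural. The exact sequences with middle term $M(X)$ that induce a decomposition are those obtained from exact sequences $0\to U\to X\to Q\to0$ with $U$ and $Q$ natural.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider case (H). The transpose of $\tau_t(X)$ is the degree $t$ part $\mu_t$ of
$$\mu:X_1^*\otimes R(-1)\to X_0^*\otimes R.$$
If $\mu_t$ is injective then so is $\mu_{t-1}$. If $t\geq0$ and $\mu_t$ is surjective then so is $\mu_{t+1}$. Thus $d$-pure and $(d+1)$-pure modules are natural.

If $X$ is natural, $\mu_t$ is injective for $t\leq d$ and surjective for $t>d$. Then $\Coker\mu$ has finite length, so the matrix defining $M(X)$ is injective. Up to a shift, $\Hom_R(M(X),R)=\Ker\mu$ and $\Ext^1_R(M(X),R)=\Coker\mu$. This proves (1).

If $X\neq0$ is $t$-pure, then $\Coker\mu$ has regularity at most $t-1$ and no second syzygy of degree at most $t$. So it has a pure resolution of type $(0,1,t+1,\ldots,t+n-1)$. By \cite[Section 4]{Meng}, a module of projective dimension $1$ without free summands, whose Auslander transpose has such a resolution, spans an extremal ray. For existence, let $\mu$ be the $t\times(t+n-1)$ matrix whose rows are the successive shifts of $(x_1,\ldots,x_n)$. Its cokernel has finite length and is resolved by the Buchsbaum-Rim complex, which has this degree sequence. This proves (2).

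Suppose that $0\to M'\to M(X)\to M''\to0$ induces a decomposition. From their tables, $M'$ and $M''$ have depth at least $n-1$ and regularity at most $0$. They also vanish in negative degrees. So they have linear resolutions of length at most $1$, that is, $M'=M(U)$ and $M''=M(Q)$. Applying $\Tor_0(-,k)_0$ and $\Tor_1(-,k)_1$ gives an exact sequence $0\to U\to X\to Q\to0$. Being natural means that two entries of the table vanish, so $U$ and $Q$ are natural. The converse follows from the snake lemma and (1).

In case (B), the Koszul complex gives
$$\Tor_t(M(X),k)_t=\Ker\tau_t(X),\qquad\Tor_{t-1}(M(X),k)_t=\Coker\tau_t(X).$$
If $\tau_t$ is injective then so is $\tau_{t+1}$, since a minimal resolution has no gaps in its first linear strand. Applying this to $X^\vee$ shows that if $\tau_t$ is surjective then so is $\tau_{t-1}$. This proves (1). It also shows that $X\neq0$ is $t$-pure exactly when $M(X)$ has a pure resolution of type $(0,\ldots,t-1,t+1,\ldots,n+1)$. Finite length modules of this type exist over every field \cite{ES}, and they are concentrated in degrees $0$ and $1$. This proves (2). Submodules of $M(X)$ are Kronecker submodules of $X$, and (3) follows as before.
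\end{proof}

Let $X$ be natural. By \eqref{slopes}, its dimension vector is uniquely of the form $a'(1,u)+a''(1,q)$ with $a',a''\geq0$. Accordingly, the table of $M(X)$ is
\begin{equation}\label{decomposition}
\gamma'+\gamma'',\qquad\gamma'\in\rho_d,\quad\gamma''\in\rho_{d+1}.
\end{equation}
In case (B) the two degree sequences are comparable, so this is the Boij-S\"oderberg decomposition. By Proposition \ref{translate}, \eqref{decomposition} lifts to $M(X)^r$ if and only if $X^r$ has a $d$-pure submodule with $(d+1)$-pure quotient. For a lift in the other order, exchange $d$ and $d+1$.

\section{Expanding modules}\label{expansion}
In this section $k=\CC$.

\begin{definition}
A subspace $W\subset\CC^c\otimes\CC^r$ is \emph{balanced} if
$$r\dim(W\cap(\CC^c\otimes H))\leq\dim H\cdot\dim W$$
for all subspaces $H\subset\CC^r$. A tuple of maps $y_i:\CC^c\to\CC^{c'}$ is \emph{expanding} if
$$\dim\sum_i(y_i\otimes1)W\geq1.02\dim W$$
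for every $r$ and every balanced $W$ with $\dim W\leq\frac23cr$. A Kronecker module is expanding if its tuple of maps is.
\end{definition}

A tuple that contains an expanding tuple is expanding. We need examples that can be perturbed, and we obtain them from the following spectral gap.

\begin{theorem}[Lubotzky-Phillips-Sarnak \cite{LPS}]
Let $g_1,g_2,g_3\in SO(3)$ be the rotations by $\arccos(-3/5)$ about the coordinate axes. The operator $\sum_i(g_i+g_i^{-1})$ has norm $2\sqrt5$ on the functions of mean zero in $L^2(S^2)$.
\end{theorem}

Every irreducible representation of $SO(3)$ occurs in $L^2(S^2)$, and $6-2\sqrt5>3/2$. So in a finite dimensional unitary representation of $SO(3)$, every vector $\xi$ orthogonal to the invariants satisfies
\begin{equation}\label{gap}
\sum_{i=1}^3\|g_i\xi-\xi\|^2\geq\tfrac32\|\xi\|^2.
\end{equation}

\begin{lemma}\label{exist}
Suppose $c'\geq\frac{499}{500}(c+1)$. One can compute a tuple of $2000$ real $c'\times c$ matrices with algebraic entries such that every tuple obtained by changing each matrix by less than $1/100$ in operator norm is expanding.
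\end{lemma}
\begin{proof}
Let $e\in\{c,c+1\}$ be odd. View $\RR^e$ as the orthogonal representation of $SO(3)$ on harmonic polynomials of degree $(e-1)/2$, with an orthonormal basis having algebraic coefficients. It is absolutely irreducible. Regard $\RR^c$ as a coordinate subspace.

Since $z=\max(0,e-c')\leq e/500$, there are mutually orthogonal coordinate subspaces $Z_1,\ldots,Z_{500}\subset\RR^e$ of dimension $z$. Let $\zeta_j$ be the projection onto $Z_j$, and choose a coordinate map $\pi_j:\RR^e\to\RR^{c'}$ with $\pi_j^*\pi_j=1-\zeta_j$. Put $g_0=1$. Our tuple consists of the restrictions of $\pi_jg_i$ to $\RR^c$, for $0\leq i\leq3$ and $1\leq j\leq500$. Let $(y_{ij})$ be a perturbation as in the statement. We omit $\otimes1$ from the notation.

Let $W\subset\CC^c\otimes\CC^r$ be balanced of dimension $w$, where $0<w\leq\frac23cr$. Being balanced is the Hilbert-Mumford criterion for $SL_r$-semistability in the Grassmannian \cite[Proposition 1.14]{Sim}. So the orbit closure of a Pl\"ucker vector of $W$ contains a nonzero vector of minimal norm. Replace $W$ by the subspace that this vector represents. By semicontinuity, this does not increase $\dim\sum y_{ij}W$.

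Let $p$ be the orthogonal projection of $\CC^e\otimes\CC^r$ onto $W$. Differentiating the norm at its minimum gives $\operatorname{tr}(p(1\otimes\xi))=0$ for all traceless $\xi\in\End(\CC^r)$, as in Kempf-Ness \cite{KN}. Let $SO(3)$ act by conjugation on $\End(\CC^e\otimes\CC^r)$, with the Hilbert-Schmidt norm. The invariants are $1\otimes\End(\CC^r)$. Thus the invariant component of $p$ is the scalar $w/(er)$, of squared norm $w^2/(er)\leq2w/3$. Put $p_i=g_ipg_i^{-1}$. Since $\|p\|^2=w$, inequality \eqref{gap} gives
\begin{equation}\label{lower}
\sum_{i=1}^3\|p_i-p_0\|^2\geq w/2.
\end{equation}

The $Z_j$ are orthogonal, so for some $j$ we have $\sum_{i=0}^3\|\zeta_jg_ip\|^2\leq4w/500$. For this $j$ and every $i$,
$$\|(\pi_j^*y_{ij}-g_i)p\|\leq\Big(\frac1{100}+\frac2{\sqrt{500}}\Big)\sqrt w<\frac{\sqrt w}{10}.$$
Let $p'$ be the orthogonal projection onto $\sum_i\pi_j^*y_{ij}W$, and let $w'$ be its rank. Then $\|(1-p')p_i\|^2=\|(1-p')g_ip\|^2\leq w/100$, so
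$$\|p'-p_i\|^2=w'-w+2\|(1-p')p_i\|^2\leq w'-w+w/50.$$
By the triangle inequality and \eqref{lower}, $w/2\leq12(w'-w+w/50)$. Therefore
$$\dim\sum_iy_{ij}W\geq w'\geq(1+13/600)w>1.02w.\qedhere$$
\end{proof}

We say that a subspace of $X_0\otimes H$ \emph{spans $H$} if it is not contained in $X_0\otimes H'$ for any proper subspace $H'\subset H$.

\begin{lemma}\label{large}
Let $X$ be expanding, let $H\neq0$, and let $U\subset X\otimes H$ be a submodule such that $U_0$ spans $H$. Suppose every quotient $Q$ of $U$ satisfies $\dim Q_1\leq1.001\dim Q_0$. Then $\dim U_0>\frac23\dim X_0\cdot\dim H$.
\end{lemma}
\begin{proof}
Suppose not. For a nonzero quotient $H''$ of $H$, let $W$ be the image of $U_0$ in $X_0\otimes H''$. It is nonzero since $U_0$ spans $H$. Choose $H''$ so that $\dim W/\dim H''$ is minimal. Comparison with $H$ gives $\dim W\leq\frac23\dim X_0\cdot\dim H''$. Comparison with the quotients of $H''$ shows that $W$ is balanced. So the image $Q$ of $U$ in $X\otimes H''$ has $\dim Q_1\geq1.02\dim Q_0>0$, a contradiction.
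\end{proof}

The next proposition is the key step.

\begin{proposition}[Rigidity of submodules]\label{rigid}
Let $S\to\bar S$ be a surjection of Kronecker modules that is bijective in degree $0$. Assume that $\bar S$ and $S^\vee$ are expanding, that $x_1:S_0\to S_1$ is injective, and that $2\leq\dim S_1\leq2\dim S_0$. Let
$$S\otimes A\to X\to\bar S\otimes A$$
be surjections whose composite is the induced map. For a subspace $W\subset A$, let $X_W$ be the image of $S\otimes W$ in $X$. If $U\subset X$ is a submodule such that $U$ and $X/U$ are natural, then $U=X_W$ for some $W$.
\end{proposition}
\begin{proof}
Let $(a,b)$ be the dimension vector of $S$, and identify $X_0$ with $S_0\otimes A$. By \eqref{slopes}, $U$ is generated by $U_0$. Expansion of $S^\vee$, applied to lines with $r=1$, shows that $S$ is generated by $S_0$.

Let $W$ be the smallest subspace with $U_0\subset S_0\otimes W$, and let $W'$ be the largest with $S_0\otimes W'\subset U_0$. Then $X_{W'}\subset U\subset X_W$. Suppose that $H=W/W'$ has dimension $h>0$.

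The image of $U$ in $\bar S\otimes H$ has degree $0$ part $\bar U_0=U_0/(S_0\otimes W')$. This spans $H$ by the choice of $W$. By \eqref{slopes} and Lemma \ref{large}, $\dim\bar U_0>\frac23ah$.

Now put $V=X_W/U$. The surjection $S\otimes H\to V$ has kernel $\bar U_0$ in degree $0$. Since $x_1$ is injective and $b\leq2a$,
\begin{equation}\label{upper}
\dim V_1<bh-\tfrac23ah\leq\tfrac23bh.
\end{equation}
As $V\subset X/U$, every submodule $V'\subset V$ satisfies $\dim V'_1\geq\dim V'_0$. This has two consequences. First, every quotient $Q$ of $V^\vee$ satisfies $\dim Q_1\leq\dim Q_0$. Second, if $v\in H$ and $S_1\otimes v$ maps to zero in $V$, then so does $S_0\otimes v$, and hence $v=0$ by the choice of $W'$. The latter says that $V_1^*\subset S_1^*\otimes H^*$ spans $H^*$.

Lemma \ref{large}, applied to $V^\vee\subset S^\vee\otimes H^*$, now gives $\dim V_1>\frac23bh$. This contradicts \eqref{upper}. So $W=W'$ and $U=X_W$.
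\end{proof}

\begin{theorem}\label{generic}
In either case of Setup \ref{cases}, let $(a,b)$ be the dimension vector of a natural module, with $a\geq1000$. Let $X$ be very general with this dimension vector, and put $M=M(X)$. Then every exact sequence with middle term $M^r$ that induces a decomposition is isomorphic to a split sequence $0\to M^j\to M^r\to M^{r-j}\to0$.
\end{theorem}
\begin{proof}
We have $a\leq b\leq1.001a$, so Lemma \ref{exist} applies to $(c,c')=(a,b)$ and to $(c,c')=(b,a)$. For fixed $r$, the tuples that violate the definition of expansion form a constructible set. This set misses a nonempty Euclidean open set of real points, which is Zariski dense. So it lies in a proper closed subset.

Hence a very general $X$ is natural, has $x_1$ injective, and is expanding together with its dual. Apply Proposition \ref{translate}(3), and then Proposition \ref{rigid} with $S=\bar S=X$ and $A=\CC^r$.
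\end{proof}

This is Theorem \ref{B}, where a very general module means $M(X)$ for a very general $X$ of the appropriate dimension vector. If $q<b/a<u$, it follows that no power of $M$ has a filtration, of any length, whose factors have extremal tables adding up to its table.

\section{Undecidability}\label{undecidability}
In this section $k=\QQ$ unless we say otherwise.

\subsection{Invariant complements}
We start from the following theorem.

\begin{theorem}[Bridson-Wilton {\cite[Theorem A]{BW}}]\label{groups}
No algorithm decides whether a finitely presented group has a nontrivial finite quotient.
\end{theorem}

A \emph{system} $(A,C)$ consists of a finite dimensional vector space $A$, a subspace $C\subset A$, and operators $T_1,\ldots,T_m$ on $A$ with $T_iT_j=0$ for all $i,j\geq1$. We put $T_0=1$. A subspace of $A^r$ is \emph{invariant} if all the $T_i$ preserve it.

\begin{lemma}\label{system}
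From a finite presentation of a group $G$, one can compute a system $(A,C)$ over $\QQ$ such that $C$ has codimension $2$ and is not invariant, and the following are equivalent:
\begin{enumerate}
\item $G$ has a nontrivial finite quotient;
\item for some $r\geq1$, $C^r$ has an invariant complement in $A^r$;
\item statement (2) holds after extending scalars to $\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that there is at least one generator. For each generator take three unknown square matrices $g_i,g_i',y_i$. Impose $g_ig_i'=1$, the relations of $G$ with $g_i'$ in place of $g_i^{-1}$, and
\begin{equation}\label{nontrivial}
\sum_i(g_i-1)y_i=1.
\end{equation}
A complex solution gives a nontrivial finitely generated linear quotient of $G$. This is residually finite by Malcev's theorem, so (1) holds. Conversely, suppose (1) holds, and let $V$ be a nontrivial irreducible rational representation of a finite quotient. Then $\sum_i(g_i-1)V$ is a nonzero subrepresentation, so it equals $V$. This gives a rational solution.

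Introduce unknowns for the initial subwords of the relators, so that all equations have degree at most $2$. Add one last unknown that occurs in no equation. Call the unknowns $Z_1,\ldots,Z_l$, and put $Z_0=1$. Each equation then has the form $\sum_{0\leq i,j\leq l}c_{ij}Z_jZ_i=0$.

Let $A'$ be the space of matrices $(a_{ij})_{0\leq i,j\leq l}$ with $a_{0i}=a_{i0}$ for all $i$ and $\sum c_{ij}a_{ij}=0$ for each equation. Let $A''$ be the space of rows $(b_0,\ldots,b_l)$. Put $A=A'\oplus A''$ and $m=l+1$. The operators $T_1,\ldots,T_m$ send a matrix to its rows, and vanish on $A''$. Define $C$ by $a_{00}=b_0=0$.

The functional $a_{00}$ is nonzero on $A'$. Indeed, the trivial representation satisfies every equation except \eqref{nontrivial}, and the coordinate belonging to the monomial $g_1y_1$ occurs only in \eqref{nontrivial}. So $C$ has codimension $2$. The matrix whose only nonzero entries are $a_{0l}=a_{l0}=1$ lies in $C$, but its last row does not. So $C$ is not invariant.

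It remains to show, over any field, that a solution in $r\times r$ matrices exists if and only if $C^r$ has an invariant complement. View the entries of elements of $A^r$ as vectors in $k^r$. A solution gives the invariant complement
$$\{(Z_jZ_iv)_{ij}:v\in k^r\}\oplus\{(Z_jv)_j:v\in k^r\}.$$

Conversely, let $W$ be an invariant complement. Put $W''=W\cap(A'')^r$, and let $W'$ be the projection of $W$ to $(A')^r$. The map $b_0$ is injective on $W''$, and the rows of every $a\in W'$ lie in $W''$. If $a_{00}=0$, then row $0$ vanishes. Hence all $a_{i0}$ vanish, and so $a=0$. Thus $W'$ and $W''$ have dimension at most $r$, and both have dimension $r$ because $\dim W=2r$. We can therefore write $W''=\{(Z_jv)_j\}$ with $Z_0=1$. The element of $W'$ with $a_{00}=v$ has $a_{ij}=Z_jZ_iv$. So the $Z_j$ solve the equations.
\end{proof}

\subsection{Decompositions into two extremal tables}
Fix a case of Setup \ref{cases}. We first construct the module $S$.

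\begin{lemma}\label{base}
Given $m$, one can compute a Kronecker module $S$ over $\QQ$, with $\dim S_0=a$ and $S_1=E\oplus\Sigma\oplus\Sigma'$, such that:
\begin{enumerate}
\item $\dim E=qa-1$, $\Sigma$ has a basis $\sigma_0,\ldots,\sigma_m$, and $\dim\Sigma'=(u-q)a\geq2$;
\item $P=S/\langle\sigma_1,\ldots,\sigma_m\rangle$ is $d$-pure, and $P'=P/\Sigma'$ is $(d+1)$-pure;
\item over $\CC$, $S$ and $\bar S=S/(\Sigma\oplus\Sigma')$ satisfy the assumptions of Proposition \ref{rigid}.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a nonzero $d$-pure module and a nonzero $(d+1)$-pure module. Let $a$ be a common multiple of their dimensions in degree $0$. By \eqref{window}, we can take $a$ so large that $(u-q)a\geq2$, $ua+m\leq2a$, and
$$qa-1\geq\tfrac{499}{500}(a+1),\qquad a\geq\tfrac{499}{500}(ua+m+1).$$
Fix spaces as in (1), and consider all $n$-tuples of maps $S_0\to S_1$. The modules $P$ and $P'$ have dimension vectors $(a,ua)$ and $(a,qa)$. So each condition in (2) defines a nonempty Zariski open set, as does the injectivity of $x_1$.

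Require the maps induced by $x_1,\ldots,x_{2000}$ on $\bar S$ to lie in the neighborhood given by Lemma \ref{exist}. Require the same for the transposes of $x_{2001},\ldots,x_{4000}$. This defines a nonempty Euclidean open set of real tuples. It contains a rational point of the intersection of the three Zariski open sets. Membership in each of these sets is decidable, so we find such a point by enumeration.
\end{proof}

For a system $(A,C)$, define $\varphi:\Sigma\otimes A\to A$ by $\varphi(\sigma_i\otimes v)=T_iv$, and put
$$X(A,C)=(S\otimes A)/\big(\Ker\varphi\oplus(\Sigma'\otimes C)\big).$$
Since $T_0=1$, the map $\varphi$ is surjective. So
\begin{equation}\label{components}
X(A,C)_0=S_0\otimes A,\quad X(A,C)_1=(E\otimes A)\oplus A\oplus(\Sigma'\otimes A/C).
\end{equation}
Note that $X(A,C)^r=X(A^r,C^r)$.

\begin{proposition}\label{encode}
Let $(A,C)$ be a system over $\QQ$ or $\CC$, and put $X=X(A,C)$.
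\begin{enumerate}
\item $X$ is natural. If $C$ has an invariant complement, then $X$ has a $d$-pure submodule with $(d+1)$-pure quotient.
\item Over $\CC$, if $X$ has a $d$-pure submodule with $(d+1)$-pure quotient, then $C$ has an invariant complement.
\item Over $\CC$, if $X$ has a $(d+1)$-pure submodule with $d$-pure quotient, then $C$ is invariant.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{components}, an invariant subspace $W\subset A$ gives an exact sequence
\begin{equation}\label{sequence}
0\to X(W,W\cap C)\to X(A,C)\to X(A/W,(W+C)/W)\to0.
\end{equation}
The space $A$ has a complete flag of invariant subspaces, and $T_1,\ldots,T_m$ vanish on its factors. Moreover $X(k,0)=P$ and $X(k,k)=P'$. Thus $X(A,C)$ is an iterated extension of copies of $P$ and $P'$, and so it is natural. Only $P$ occurs if $C=0$, and only $P'$ occurs if $C=A$. Applying \eqref{sequence} to an invariant complement proves (1).

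For (2) and (3), let $U$ be the given submodule. By Proposition \ref{rigid}, $U=X_W$ for a subspace $W\subset A$. Put
$$w=\dim W,\qquad c=\dim(W\cap C),\qquad\nu=\dim\Big(\sum_{i=0}^mT_iW\Big)-w.$$
Then $\nu\geq0$, with equality exactly when $W$ is invariant. By \eqref{components},
\begin{equation}\label{count}
\dim U_0=aw,\qquad\dim U_1=qaw+\nu+(u-q)a(w-c).
\end{equation}
The dimension vector of $X$ is $a\dim(A/C)\cdot(1,u)+a\dim C\cdot(1,q)$.

In (2) we therefore have $w=\dim(A/C)$. Let $e$ be the codimension of $W+C$ in $A$. The module $Q=X/X_{W+C}$ satisfies
$$\dim Q_0=ae,\qquad\dim Q_1\geq(qa-1)e+(u-q)ae\geq qae+e.$$
It is a quotient of the $(d+1)$-pure module $X/U$, so $\dim Q_1\leq q\dim Q_0$. Hence $e=0$, and $W$ is a complement of $C$. Now $c=0$ and $\dim U_1=uaw$, so \eqref{count} gives $\nu=0$.

In (3) we have $w=\dim C$ and $\dim U_1=qaw$. Then \eqref{count} gives $\nu=0$ and $c=w$. So $C=W$ is invariant.
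\end{proof}

\begin{theorem}\label{main}
Fix $n\geq10^4$ and a case of Setup \ref{cases}. From a finite presentation of a group $G$, one can compute a natural Kronecker module $X$ over $\QQ$ such that the following are equivalent:
\begin{enumerate}
\item $G$ has a nontrivial finite quotient;
\item the decomposition \eqref{decomposition} lifts to $M(X)^r$ for some $r\geq1$;
\item it lifts to some $M(X)^r$ in at least one of the two orders, after extending scalars to $\CC$.
\end{enumerate}
In particular, these properties of $M(X)$ are undecidable.
\end{theorem}
\begin{proof}
Take $(A,C)$ from Lemma \ref{system} and $S$ from Lemma \ref{base}, and put $X=X(A,C)$. We use the description of lifts at the end of Section \ref{dictionary}, and apply Proposition \ref{encode} to $(A^r,C^r)$.

Proposition \ref{encode}(1) shows that (1) implies (2), and clearly (2) implies (3). Assume (3). Since $C$ is not invariant, Proposition \ref{encode}(3) excludes one order. So Proposition \ref{encode}(2) gives an invariant complement of $C^r$ over $\CC$, and (1) follows from Lemma \ref{system}. The last statement follows from Theorem \ref{groups}.
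\end{proof}

\begin{remark}\label{scope}
For fixed $r$, the existence of a lift over $\CC$ can be decided by elimination. So the least $r$ for which a lift exists, when there is one, is not bounded by any computable function of the presentation of $M$.

It matters in Theorem \ref{main} that each summand is realized by a single factor. The modules $X(A,C)$ always have a finer filtration in which $P$ and $P'$ occur repeatedly. We do not know whether the existence of such a filtration on some power of an arbitrary module is decidable.
\end{remark}

\subsection{Decompositions in few variables}
Here $n\geq2$. We write $\Gamma(M)$ for the module of global sections of the sheaf associated with $M$.

\begin{theorem}\label{small}
From a finite presentation of a group $G$, one can compute submodules $M,N',N''$ of finite colength in free modules such that $H^\bullet(M)=H^\bullet(N')+H^\bullet(N'')$, and this decomposition lifts to some $M^r$ if and only if $G$ has a nontrivial finite quotient.
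\end{theorem}
\begin{proof}
Take $(A,C)$ from Lemma \ref{system}. Write $x=x_1$ and $y=x_2$, and put $B=R/(xy^{m+1},x_3,\ldots,x_n)$. For $t>m$, a basis of $B_t$ consists of $y^t$ and the monomials $x^{t-i}y^i$ with $0\leq i\leq m$. Define a quotient module $L$ of $A\otimes B$ as follows.
\begin{itemize}
\item In degrees at most $m+1$, it equals $A\otimes B$.
\item In degree $m+2$, divide by $C\otimes y^{m+2}$.
\item In degree $m+3$, map onto $A$ by $v\otimes y^{m+3}\mapsto0$ and $v\otimes x^{m+3-i}y^i\mapsto T_iv$.
\item In higher degrees, it is zero.
\end{itemize}
Let $M=\Ker(A\otimes R\to L)$. Its only nonzero local cohomology modules are $H^1_\fm(M)=L$ and $H^n_\fm(M)=A\otimes H^n_\fm(R)$.

A subspace $W\subset A^r$ generates a submodule $RW\subset L^r$ with
\begin{equation}\label{hilbert}
\dim(RW)_t=\begin{cases}
(t+1)\dim W,&0\leq t\leq m+1,\\
(m+1)\dim W+\dim\big((W+C^r)/C^r\big),&t=m+2,\\
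\dim\sum_{i=0}^mT_iW,&t=m+3.
\end{cases}
\end{equation}
Let $N'$ and $N''$ be given by the same construction for the systems $(k^2,0)$ and $(C,C)$, both with $T_1=\cdots=T_m=0$. By \eqref{hilbert}, their tables add up to $H^\bullet(M)$.

For any $W$, put $M'=M^r\cap(W\otimes R)$. Then $M'$ is the kernel of $W\otimes R\to RW$, and $M^r/M'$ is the kernel of $(A^r/W)\otimes R\to L^r/RW$. So $M'$ induces a decomposition.

Conversely, suppose $0\to M'\to M^r\to M''\to0$ induces a decomposition. Then $M'$ and $M''$ have $H^1_\fm$ of finite length, and $H^i_\fm=0$ for $i\neq1,n$. Hence $\Gamma(M')$ and $\Gamma(M'')$ are free. The sequence stays exact under $H^1_\fm$, and therefore under $\Gamma$. So $\Gamma(M')$ is a graded direct summand $W\otimes R$ of $\Gamma(M^r)=A^r\otimes R$, and $H^1_\fm(M')=RW$.

By \eqref{hilbert}, the table of $M'$ equals $rH^\bullet(N')$ exactly when $W$, $(W+C^r)/C^r$ and $\sum_{i=0}^mT_iW$ all have dimension $2r$. This says that $W$ is an invariant complement of $C^r$, and Lemma \ref{system} completes the proof.
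\end{proof}

\section{Lifting by deformations}\label{deformations}
In this section $k$ and $n$ are arbitrary. Let $s$ be a variable of degree $0$. A \emph{family} is a finitely generated graded $R[s]$-module that is flat over $k[s]$. It \emph{joins} its fibers at $s=0$ and $s=1$. We first recall a weak form of the connectedness theorems of Hartshorne \cite{Har} and Pardue \cite{Par}.

\begin{lemma}\label{connected}
Two modules with the same Hilbert function are joined by a chain of families.
\end{lemma}
\begin{proof}
Multiplying an extension class by $s$ joins any extension to the split one. So every module is joined to a sum of shifted cyclic modules. By Gr\"obner degeneration we may assume that these are monomial. By prime filtrations we may then assume that their ideals are generated by variables. Substitutions $x_i\mapsto x_i+sx_j$ now join the module to a sum of modules $R^{(e)}(-j)$, where $R^{(e)}=R/(x_{e+1},\ldots,x_n)$.

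Take two such sums with the same Hilbert function, and induct on the largest $e$ that occurs. If $e=0$, they are isomorphic. Otherwise they have the same number of summands of dimension $e$. Since $R^{(e)}(-j)$ is joined to $R^{(e)}(-j-1)\oplus R^{(e-1)}(-j)$, we can give all these summands the same shift. The induction hypothesis applies to the remaining summands.
\end{proof}

The next construction is the usual way to produce modules with prescribed Ext modules, which goes back to Horrocks \cite{Hor} and Auslander-Bridger \cite{AB}. For a bounded cochain complex $P$ of free modules, put $\Omega(P)=\Coker((P^1)^*\to(P^0)^*)$. Over $R$, quasi-isomorphic complexes give the same module up to free summands.

\begin{lemma}\label{omega}
Let $\mathcal P$ be a bounded complex of finitely generated graded free $R[s]$-modules. Suppose that $H^i(\mathcal P)=0$ for $i\leq0$, and that each $H^i(\mathcal P)$ is a family with fibers of dimension at most $n-i$. Then $\Omega(\mathcal P)$ is a family whose fibers all have the same local cohomology table.
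\end{lemma}
\begin{proof}
Let $P$ be a fiber of $\mathcal P$. By flatness, $H^i(P)$ is the corresponding fiber of $H^i(\mathcal P)$, so its Hilbert function is independent of the fiber. The dimension bound gives $\Ext^j(H^i(P),R)=0$ for $j<i$. Thus $P^*$ has no cohomology in negative degrees, and
$$\cdots\to(P^2)^*\to(P^1)^*\to(P^0)^*$$
resolves $\Omega(P)$. It follows that $\Ext^i(\Omega(P),R)=H^i(P)$ for $i\geq1$. By Euler characteristics, the Hilbert functions of $\Omega(P)$ and $\Omega(P)^*$ are also independent of the fiber. This gives both the flatness and the constancy of the table.
\end{proof}

\begin{theorem}\label{deform}
If $H^\bullet(M)=H^\bullet(N)$, then there is a free module $F$ such that $M\oplus F$ and $N\oplus F$ are joined by a chain of families with constant local cohomology table.
\end{theorem}
\begin{proof}
Write $M\approx N$ if $M\oplus F$ and $N\oplus F'$ are joined by such a chain for some free modules $F,F'$. This is an equivalence relation compatible with direct sums.

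Splice the dual of a free resolution of $M$ with a free resolution of $M^*$. We get a complex $P$ with $\Omega(P)=M$, with $H^i(P)=\Ext^i_R(M,R)$ for $i\geq1$, and with no other cohomology.

If $P$ is not exact, let $H^j(P)$ be its top cohomology module. Let $P'$ and $P''$ be free resolutions of the truncation $\tau_{<j}P$ and of $H^j(P)[-j]$. Then $P$ is quasi-isomorphic to the shifted cone of a map $\delta:P''\to P'[1]$ that vanishes on cohomology. Lemma \ref{omega} applies to the shifted cone of $s\delta$, and gives $M\approx\Omega(P')\oplus\Omega(P'')$. Repeating this, we obtain
$$M\approx\bigoplus_{i\geq1}\Omega_i(\Ext^i_R(M,R)),$$
where $\Omega_i(K)$ denotes $\Omega$ of a free resolution of $K[-i]$. The same holds for $N$.

By local duality and Lemma \ref{connected}, $\Ext^i_R(M,R)$ and $\Ext^i_R(N,R)$ are joined by a chain of families. Applying Lemma \ref{omega} to shifted free resolutions of these families gives $M\approx N$. Finally, $H^\bullet(M\oplus F)=H^\bullet(N\oplus F')$ implies $H^\bullet(F)=H^\bullet(F')$, so $F\cong F'$.
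\end{proof}

We do not know whether $F$ can be omitted after replacing $M$ and $N$ by powers.

\end{document}
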